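\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Det}{det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Small Minors and Deninger's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hayes's theorem that if $\Gamma$ is sofic and $f\in M_n(\ZZ(\Gamma))$ is invertible over $L(\Gamma)$ but not over $\ZZ(\Gamma)$, then $\Det_{L(\Gamma)}(f)>1$. The proof uses no entropy theory. From one nonintegral coefficient of $f^{-1}$ we construct an invertible operator $z$ of determinant less than one such that $fz$ is an ultralimit of integer matrices, and so has determinant at least one. Separately, we give a direct proof of Hayes's companion theorem that all tuples in the algebraic action defined by $f$ are independence tuples.
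\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is a strict lower bound for Fuglede--Kadison determinants of matrices over an integral group ring. Let $\Gamma$ be a countable discrete group with identity $e$. Let $L(\Gamma)$ be the von Neumann algebra generated by its left regular representation, with trace $\tau(x)=\ip{x\delta_e,\delta_e}$. The determinant of $f\in GL_n(L(\Gamma))$ is
\[\Det_{L(\Gamma)}(f)=\exp\big(\Tr\otimes\tau(\log|f|)\big).\]
For sofic $\Gamma$, Elek--Szab\'o \cite{ES} showed that this number is at least $1$ when $f$ has entries in $\ZZ(\Gamma)$. It therefore equals $1$ on $GL_n(\ZZ(\Gamma))$. Deninger \cite[Question 26]{Den} asked about a converse, which we state for matrices.

\begin{question}
Suppose that $f\in M_n(\ZZ(\Gamma))$ has an inverse over $\ell^1(\Gamma)$ but none over $\ZZ(\Gamma)$. Must $\Det_{L(\Gamma)}(f)$ exceed $1$?
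\end{question}

Positive answers to Deninger's question were given by Deninger--Schmidt \cite{DS} for residually finite amenable groups, by Chung--Li \cite{CL} for amenable groups, and by Kerr--Li \cite{KL} for residually finite groups. Hayes settled the sofic case, and needed an inverse only over $L(\Gamma)$. Our purpose is to give a simple proof of his result.

\begin{theorem}[{\cite[Theorem 1.1]{H}}]\label{T:main}
Let $\Gamma$ be a countable sofic group. Every $f\in M_n(\ZZ(\Gamma))$ which lies in $GL_n(L(\Gamma))$ but not in $GL_n(\ZZ(\Gamma))$ satisfies $\Det_{L(\Gamma)}(f)>1$.
\end{theorem}

Some hypothesis on $\Gamma$ appears to be necessary. The preprint \cite{OAI}, which we do not use, announces a group $\Gamma$ and a matrix $A$ over $\ZZ(\Gamma)$, invertible over $\QQ(\Gamma)$, with determinant less than $1$. For large $N$ the matrix $A^N\oplus2$ would violate the conclusion.

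The proof in \cite{H} is dynamical. Let $X_f$ be the Pontryagin dual of $\ZZ(\Gamma)^{\oplus n}/\ZZ(\Gamma)^{\oplus n}f$. The main theorem of \cite{HFK} identifies $\log\Det_{L(\Gamma)}(f)$ with the sofic entropy of $\Gamma\curvearrowright X_f$. By \cite{KL}, this entropy is positive once there is a nondiagonal independence pair. Hayes produces such pairs by developing two variants of independence and comparing them with the original notion. He later obtained positive entropy for a wider class of actions, using square summable homoclinic points and weak containment in Bernoulli shifts \cite{HMM}. That route to Theorem \ref{T:main} also passes through the entropy formula.

We work with the determinant itself. To see the idea, let $A$ be a nonsingular integer matrix, $m$ an integer, and $P$ a coordinate projection. Put
\[Z=1-P+(A^{-1}-m)P.\]
Then $\det Z$ is a principal minor of $A^{-1}-m$, and $AZ$ has integer entries. So if this minor is nonzero, then $|\det A|\geq|\det Z|^{-1}$. (This also follows from Jacobi's formula for the minors of an inverse.) It is thus enough to find a small nonzero minor. In our setting we can arrange that a diagonal entry of $f^{-1}$ has trace $m+\theta$ with $0<|\theta|\leq1/2$. On a sparse subset of a sofic approximation, $f^{-1}-m$ is then close to the scalar $\theta$, and this gives the minor we need.

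The argument is carried out in Sections \ref{S:tools} and \ref{S:main}. Beyond basic operator algebra, it uses only the multiplicativity of the determinant \cite{FK}. Its two preparatory lemmas are familiar, and we prove both. Lemma \ref{L:integral} is the integrality argument of L\"uck \cite{Luck} and Elek--Szab\'o \cite{ES}; close versions are in the work of Thom \cite{Thom} on integer operators and of Elek--Lippner \cite{EL} on sofic equivalence relations. Lemma \ref{L:sparse} supplies separated sets, which also serve as the candidate independence sets in \cite{KL,H}. Compressing an operator so as to isolate its identity coefficient is a standard device for crossed products (see e.g.\ \cite{AS}). What we have not found in the literature is the use of $Z$ to turn these facts into a strict inequality.

Hayes's proof also yields a dynamical statement. We do not need it for Theorem \ref{T:main}, but we recover it in Section \ref{S:IE} by a second moment computation.

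\begin{theorem}[{\cite[Theorem 1.2]{H}}]\label{T:IE}
Let $\Gamma$ be a countable sofic group and $f\in M_n(\ZZ(\Gamma))\cap GL_n(L(\Gamma))$. For each sofic approximation and each $k\geq1$, all elements of $X_f^k$ are independence tuples.
\end{theorem}

As in \cite{H}, it follows that $\Gamma\curvearrowright X_f$ has completely positive entropy (Corollary \ref{C:cpe}).

\section{Integral Operators and Separated Sets}\label{S:tools}

We begin with the definition of soficity and the usual passage to an ultraproduct.

\begin{definition}
A \emph{sofic approximation} of $\Gamma$ is a sequence of maps $\sigma_i\colon\Gamma\to S_{d_i}$, with $d_i\to\infty$, such that
\begin{align*}
\tfrac1{d_i}|\{j:\sigma_i(g)\sigma_i(h)j=\sigma_i(gh)j\}|&\to1\quad\text{for }g,h\in\Gamma,\\
\tfrac1{d_i}|\{j:\sigma_i(g)j=j\}|&\to0\quad\text{for }g\in\Gamma\setminus\{e\}.
\end{align*}
A group admitting such a sequence is called \emph{sofic}.
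\end{definition}

Fix a sofic approximation and a free ultrafilter $\omega$ on $\NN$. Let $\cM$ be the tracial ultraproduct of the algebras $M_{d_i}(\CC)$. This is the algebra of norm bounded sequences $(x_i)_i$, modulo those with $\lim_{i\to\omega}d_i^{-1}\Tr(x_i^*x_i)=0$. It is a finite factor with trace
\[\tau((x_i)_i)=\lim_{i\to\omega}d_i^{-1}\Tr(x_i).\]
View permutations as permutation matrices. The definition above shows that $g\mapsto(\sigma_i(g))_i$ is a homomorphism into the unitary group of $\cM$ which sends each $g\ne e$ to an element of trace zero. It therefore extends to a trace-preserving embedding of $L(\Gamma)$, and we regard $L(\Gamma)$ as a subalgebra of $\cM$.

For $x\in GL_n(\cM)$ put $\Det(x)=\exp(\Tr\otimes\tau(\log|x|))$. This agrees with $\Det_{L(\Gamma)}$ on $GL_n(L(\Gamma))$, and it equals $1$ on unitaries. By Fuglede--Kadison \cite{FK},
\[\Det(xy)=\Det(x)\Det(y)\quad\text{for }x,y\in GL_n(\cM).\]

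\begin{definition}
An element of $M_n(\cM)$ is \emph{integral} if it is represented by a norm bounded sequence of matrices $x_i\in M_{nd_i}(\ZZ)$.
\end{definition}

The integral elements form a ring containing $M_n(\ZZ(\Gamma))$.

\begin{lemma}\label{L:integral}
If $x\in GL_n(\cM)$ is integral, then $\Det(x)\geq1$.
\end{lemma}

\begin{proof}
Represent $x$ by a bounded sequence of integer matrices $x_i$, and choose $0<\kappa\leq1$ with $x^*x\geq\kappa$. Set $\psi(0)=0$ and $\psi(t)=\min(1,t/\kappa)\log t$ for $t>0$. Then $\psi$ is continuous, $\psi\geq\log$ on $(0,\infty)$, and $\psi=\log$ on $[\kappa,\infty)$.

The product of the nonzero eigenvalues of $x_i^*x_i$ is a positive integer, since up to sign it is a coefficient of the characteristic polynomial. Hence $\Tr\psi(x_i^*x_i)\geq0$. Continuous functional calculus commutes with quotient maps, so
\[2\log\Det(x)=\Tr\otimes\tau(\psi(x^*x))=\lim_{i\to\omega}\frac1{d_i}\Tr\psi(x_i^*x_i)\geq0.\qedhere\]
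\end{proof}

\begin{lemma}\label{L:sparse}
Let $S\subseteq\Gamma\setminus\{e\}$ be finite. There are sets $J_i\subseteq\{1,\dots,d_i\}$ with $|J_i|\geq d_i/(2|S|+1)$ such that, for $j\in J_i$ and $g\in S$, either $\sigma_i(g)j=j$ or $\sigma_i(g)j\notin J_i$. The coordinate projections onto the sets $J_i$ represent a projection $p_S\in\cM$ with
\[\tau(p_S)\geq\frac1{2|S|+1},\qquad p_S\,g\,p_S=0\quad\text{for }g\in S.\]
\end{lemma}

\begin{proof}
Join $j$ to $\sigma_i(g)j$ whenever $g\in S$ and these points are distinct. The resulting graph has degrees at most $2|S|$. Let $J_i$ be a maximal set of pairwise nonadjacent vertices. Every vertex lies in $J_i$ or has a neighbor there, so $d_i\leq(2|S|+1)|J_i|$. For $g\in S$, the compression of $\sigma_i(g)$ to $J_i$ is the coordinate projection onto the fixed points of $\sigma_i(g)$ in $J_i$. There are $o(d_i)$ such points, so $p_Sgp_S=0$.
\end{proof}

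\section{Deninger's Problem for Sofic Groups}\label{S:main}

Recall that $x\in L(\Gamma)$ is determined by its coefficients $\widehat x(g)=\tau(g^{-1}x)$, which are square summable. In particular, if they are all integers then $x\in\ZZ(\Gamma)$.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\phi=f^{-1}$ and $C=\|f\|^2$. The norm convergent series
\begin{equation}\label{E:Neumann}
\phi=C^{-1}\sum_{r\geq0}(1-C^{-1}f^*f)^rf^*
\end{equation}
shows that each entry of $\phi$ is a norm limit of elements of $\RR(\Gamma)$. So the coefficients of these entries are real. They are not all integers, because $\phi\notin M_n(\ZZ(\Gamma))$. Multiplying $f$ by permutation matrices and by an element of $\Gamma$ changes neither the hypotheses nor the determinant. We may therefore assume that
\[\tau(\phi_{11})=m+\theta,\qquad m\in\ZZ,\quad0<|\theta|\leq\tfrac12.\]
The element $\phi_{11}-m-\theta$ has trace zero, so it is a norm limit of trace zero elements of $\RR(\Gamma)$. Choose $a\in\RR(\Gamma)$, with support $S\subseteq\Gamma\setminus\{e\}$, such that
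\[\|\phi_{11}-m-\theta-a\|<|\theta|/2.\]

Take $p_S$ from Lemma \ref{L:sparse}. Then $p=\diag(p_S,0,\dots,0)\in M_n(\cM)$ is an integral projection. Put $b=p(\phi-m)p$. Since $p_Sap_S=0$, we have $\|b-\theta p\|<|\theta|/2$. Thus $b$ is invertible in $pM_n(\cM)p$, and $\|b\|\leq3/4$. Now set
\[z=1-p+(\phi-m)p.\]
With $c=(1-p)\phi p$, we have the triangular factorization
\[z=(b+1-p)(1+c).\]
As $c^2=0$, the element $1+c$ has inverse $1-c=(2p-1)(1+c)(2p-1)$. It is thus conjugate to its own inverse, so $\Det(1+c)=1$. Hence $z$ is invertible. Since $|b+1-p|=|b|+1-p$, we also get
\[\Det(z)=\Det(b+1-p)\leq(3/4)^{\tau(p_S)}.\]
On the other hand,
\[fz=f(1-p)+(1-mf)p\]
is integral and invertible. Lemma \ref{L:integral} gives $\Det(f)\Det(z)\geq1$, and so
\[\Det_{L(\Gamma)}(f)\geq(4/3)^{1/(2|S|+1)}>1.\qedhere\]
\end{proof}

\section{Independence Tuples and Completely Positive Entropy}\label{S:IE}

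The proof of Theorem \ref{T:main} is complete, and we turn to Theorem \ref{T:IE}. Fix $f\in M_n(\ZZ(\Gamma))\cap GL_n(L(\Gamma))$ and write $\TT=\RR/\ZZ$. We identify $X_f$ with the annihilator of $\ZZ(\Gamma)^{\oplus n}f$ in $(\TT^n)^\Gamma$, on which $\Gamma$ acts by $(gx)(h)=x(g^{-1}h)$. For $t\in\TT^n$ let $|t|$ be the least Euclidean norm of a lift of $t$. Then $\rho(x,y)=|x(e)-y(e)|$ is a bounded continuous pseudometric on $X_f$ whose translates separate points. The following definition is from \cite[Section 4]{KL}, where any such pseudometric is allowed.

\begin{definition}
For finite $F\subseteq\Gamma$ and $\delta>0$, let $\Map(\rho,F,\delta,\sigma_i)$ consist of the maps $\psi\colon\{1,\dots,d_i\}\to X_f$ with
\[\frac1{d_i}\sum_{j=1}^{d_i}\rho(\psi(\sigma_i(h)j),h\psi(j))^2<\delta^2\quad\text{for all }h\in F.\]
Let $U_1,\dots,U_k\subseteq X_f$. A set $I\subseteq\{1,\dots,d_i\}$ is an \emph{$(F,\delta,\sigma_i)$-independence set} for $(U_1,\dots,U_k)$ if, for each $c\colon I\to\{1,\dots,k\}$, some $\psi\in\Map(\rho,F,\delta,\sigma_i)$ has $\psi(j)\in U_{c(j)}$ for all $j\in I$. A point of $X_f^k$ is an \emph{independence tuple} if each of its product neighborhoods $U_1\times\dots\times U_k$ admits a $q>0$ with the following property: for all $F$ and $\delta$, there is such an independence set of size at least $qd_i$ for infinitely many $i$.
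\end{definition}

Our maps $\psi$ will be sums of translates of square summable points, as they are of summable points in \cite{CL,KL}. We choose the terms at random with mean zero, so that square summability suffices. This last idea is used by Hayes in \cite{HMM} to construct factors of Bernoulli shifts. The density lemma and the final counting step below are standard, and versions of both appear in \cite{KL,H}.

Let $Q\colon\ell^2(\Gamma,\RR^n)\to(\TT^n)^\Gamma$ be reduction modulo $\ZZ^n$. Then $H=Q^{-1}(X_f)$ is a $\Gamma$-invariant subgroup of $\ell^2(\Gamma,\RR^n)$.

\begin{lemma}\label{L:dense}
The subgroup $Q(H)$ is dense in $X_f$.
\end{lemma}

\begin{proof}
Let $\phi=f^{-1}$, which has real coefficients by \eqref{E:Neumann}. Identify row vectors over $L(\Gamma)$ with their coefficient functions. For $\alpha,\gamma\in\ZZ(\Gamma)^{\oplus n}$ we have $\ip{\alpha\phi^*,\gamma}=\ip{\alpha,\gamma\phi}$. This is an integer if $\gamma\in\ZZ(\Gamma)^{\oplus n}f$, so $\alpha\phi^*\in H$. If $\gamma$ annihilates $Q(H)$, the same identity shows that $\gamma\phi$ has integer coefficients. Then $\gamma=(\gamma\phi)f\in\ZZ(\Gamma)^{\oplus n}f$. The claim follows by Pontryagin duality.
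\end{proof}

We also use the Karpovsky--Milman form of the Sauer--Shelah lemma.

\begin{lemma}[\cite{KM}]\label{L:KM}
For each $k\geq2$ there is a $\beta>0$ with the following property. If $J$ is finite and $\Omega\subseteq\{1,\dots,k\}^J$ has at least $(k-\frac12)^{|J|}$ elements, then $\Omega|_I=\{1,\dots,k\}^I$ for some $I\subseteq J$ with $|I|\geq\beta|J|$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:IE}]
Let $U_1,\dots,U_k\subseteq X_f$ be nonempty and open. By Lemma \ref{L:dense} there are $\xi_s\in H$ with $Q\xi_s\in U_s$. After appending the open set $X_f$ and the vector $-\sum_s\xi_s$, we may assume that $k\geq2$ and $\sum_s\xi_s=0$. Choose a finite $K\subseteq\Gamma$ and $\varepsilon>0$ so that, for each $s$ and each $x\in X_f$,
\[\sum_{a\in K}|x(a)-(Q\xi_s)(a)|^2<\varepsilon\quad\Longrightarrow\quad x\in U_s.\]
Let $\beta$ be as in Lemma \ref{L:KM}. Take $0<\eta\leq\beta/2$ so small that, for large $N$, an $N$-element set has at most $\frac12\big(k/(k-\frac12)\big)^N$ subsets of size at most $\eta N$. The function $w(g)=\frac1k\sum_s\|\xi_s(g)\|^2$ is summable, so there is a finite $S\subseteq\Gamma\setminus\{e\}$ with
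\begin{equation}\label{E:S}
\sum_{a\in K}\ \sum_{g\notin S\cup\{e\}}w(ga)<\frac{\varepsilon\eta}4.
\end{equation}
We show that $q=\beta/(4|S|+2)$ works.

Let $F$ and $\delta$ be given. By summability, a large enough finite set $L\subseteq\Gamma$ containing $e$ satisfies
\begin{equation}\label{E:L}
\sum_{h\in F}\ \sum_{g\in L\triangle Lh}w(gh^{-1})<\frac{\delta^2}4.
\end{equation}
Write $\sigma=\sigma_i$, and let $J=J_i$ be the set given by Lemma \ref{L:sparse} for $S$. Choose $c\colon J\to\{1,\dots,k\}$ uniformly at random. Put $\zeta_j=\xi_{c(j)}$ for $j\in J$, and $\zeta_j=0$ otherwise. The $\zeta_j$ are independent with mean zero, and $\EE\|\zeta_j(g)\|^2\leq w(g)$. Define
\[\psi_c(j)=Q\Big(\sum_{g\in L}g^{-1}\zeta_{\sigma(g)j}\Big)\in X_f,\qquad\text{so that}\qquad\psi_c(j)(a)=\sum_{g\in L}\zeta_{\sigma(g)j}(ga)+\ZZ^n.\]

Call $j$ \emph{good} if $\sigma(e)j=j$, the map $g\mapsto\sigma(g)j$ is injective on $L\cup LF$, and $\sigma(g)\sigma(h)j=\sigma(gh)j$ for all $g\in L$ and $h\in F$. All but $o(d_i)$ points are good.

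Let $j$ be good and $h\in F$. Modulo $\ZZ^n$, the values $\psi_c(\sigma(h)j)(e)$ and $(h\psi_c(j))(e)$ are the sums of $\zeta_{\sigma(g)j}(gh^{-1})$ over $g\in Lh$ and over $g\in L$ respectively. These terms are independent with mean zero, so
\[\EE\,\rho(\psi_c(\sigma(h)j),h\psi_c(j))^2\leq\sum_{g\in L\triangle Lh}w(gh^{-1}).\]
Sum over $h\in F$ and average over all $j$; the points which are not good contribute $o(1)$. By \eqref{E:L} and Markov's inequality, for large $i$ we have $\psi_c\in\Map(\rho,F,\delta,\sigma)$ with probability at least $3/4$.

Next let $j\in J$ be good. In the sum defining $\psi_c(j)(a)$, the term $g=e$ is $\xi_{c(j)}(a)$. The terms with $g\in S$ vanish, since for them $\sigma(g)j\notin J$. Therefore
\[\EE\sum_{a\in K}|\psi_c(j)(a)-(Q\xi_{c(j)})(a)|^2\leq\sum_{a\in K}\ \sum_{g\notin S\cup\{e\}}w(ga).\]
Let $B_c=\{j\in J:\psi_c(j)\notin U_{c(j)}\}$. Only $o(|J|)$ points fail to be good, so \eqref{E:S} and Markov's inequality give $\EE|B_c|\leq\eta|J|/4$ for large $i$. Thus $|B_c|\leq\eta|J|$ with probability at least $3/4$.

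For large $i$, then, at least $k^{|J|}/2$ functions $c$ satisfy both $\psi_c\in\Map(\rho,F,\delta,\sigma)$ and $|B_c|\leq\eta|J|$. By the choice of $\eta$, at least $(k-\frac12)^{|J|}$ of them have the same set $B_c=B$. Apply Lemma \ref{L:KM} to this family to obtain $I\subseteq J$. The maps $\psi_c$ show that $I\setminus B$ is an $(F,\delta,\sigma_i)$-independence set, and $|I\setminus B|\geq\beta|J|/2\geq qd_i$.
\end{proof}

An action has \emph{completely positive entropy} if all of its nontrivial factors have positive entropy. The following consequence is deduced just as in \cite{H}.

\begin{cor}\label{C:cpe}
Let $\Gamma$ and $f$ be as in Theorem \ref{T:main}. For every sofic approximation, $\Gamma\curvearrowright X_f$ has completely positive topological entropy. For amenable $\Gamma$, it also has completely positive entropy with respect to Haar measure.
\end{cor}

\begin{proof}
Factor maps send independence pairs to independence pairs, and an action with a nondiagonal independence pair has positive entropy \cite[Proposition 4.16]{KL}. So the first claim follows from Theorem \ref{T:IE}. For amenable $\Gamma$, sofic independence tuples coincide with the classical ones \cite[Section 4]{KL}. An algebraic action in which all tuples are independence tuples then has completely positive entropy for Haar measure \cite[Corollary 8.4]{CL}.
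\end{proof}

\end{document}
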